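\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mon}{mon}
\newcommand{\Sd}{\mathfrak{S}_d}
\newcommand{\RH}{\mathbb{R}H}

\title{Signed Real Hurwitz numbers with real branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Guidoni's character formula for signed Real Hurwitz numbers to covers with real branch points, when the ovals carrying these points do not disconnect the target. A second sign gives a formula for every target and every configuration of branch points, for covers whose real ramification points have odd index. Real branch points then contribute coefficients of Macdonald polynomials at $q=-t$. No larger class of ramification admits such a formula. Without real branch points, the second count is the optimal lower bound for the number of Real covers.
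\end{abstract}

\tableofcontents

\section{Introduction}

The number of ramified covers of a Riemann surface does not depend on the position of the branch points, and a formula of Frobenius computes it from the characters of $\Sd$. For Real covers of a Real Riemann surface $(X,\sigma)$, the number changes with $\sigma$. It also changes with the position of the branch points on the \textit{ovals}, the components of the fixed locus $X^\sigma$. One therefore looks for signs which restore both the invariance and the formula.

Georgieva and Ionel \cite{GI} obtained such signs from Real Gromov--Witten theory, and Guidoni \cite{Gui} made them explicit. Let $X$ be connected of genus $g$, and prescribe profiles $\lambda_1,\ldots,\lambda_n$ over $n$ pairs of conjugate points. By \cite[Theorem 1 and Section 6]{Gui}, the signed number of Real covers of degree $d$ is, for every $\sigma$,
\begin{equation}\label{eqOld}
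\sum_{\mu^T=\mu}\left((-1)^{\frac{d-r(\mu)}{2}}\frac{\dim\mu}{d!}\right)^{1-g}\prod_{i=1}^n f_{\lambda_i}(\mu).
\end{equation}
Here $r(\mu)$ is the diagonal length of $\mu$ and $f_\lambda$ is the central character. No branch point may be real. Moreover, (\ref{eqOld}) vanishes as soon as one branch point is simple, and then gives no lower bound.

Real branch points are harder to handle, because the operators attached to them do not commute \cite{AN}. Itenberg and Zvonkine \cite{IZ} found an invariant signed count for polynomials, and report that their attempts to extend it to general covers failed. El Hilany and Rau \cite{ER} treated rational functions with a single finite pole, which is simple.\\

In this paper, we allow real branch points $x_1,\ldots,x_m$, with source and target of any genus. The \textit{type} $\kappa_j$ of a Real cover $f:(X',\sigma')\to(X,\sigma)$ at $x_j$ records the ramification indices over $x_j$ and which preimages are real. A real preimage of even index is called a \textit{fold}, and the type also records whether it is a local maximum or minimum.

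Suppose first that all indices over the $x_j$ are odd. Then $f^{-1}(X^\sigma)$ is a union of immersed circles. Let $N(f)$ be the number of $\sigma'$-orbits of those circles which are not ovals of $X'$. We put
\begin{equation}\label{eqSignMinus}
s^-(f)=\sgn\big(\mon_f(a)\big)\,(-1)^{N(f)},
\end{equation}
where $\mon_f(a)$ is, as in \cite{Gui}, the monodromy along a cycle dual to the first Stiefel--Whitney class of the quotient of $X$. If the ovals containing the $x_j$ do not disconnect $X$, we prove in Theorem \ref{thmSym} that
\begin{equation}\label{eqMinus}
\sum_{[f]}\frac{s^-(f)}{\#\Aut(f)}=\sum_{\mu^T=\mu}\left((-1)^{\frac{d-r(\mu)}{2}}\frac{\dim\mu}{d!}\right)^{1-g}\prod_{i=1}^n f_{\lambda_i}(\mu)\prod_{j=1}^m\omega^-_{\kappa_j}(\mu).
\end{equation}
The integers $\omega^-_\kappa(\mu)$ are given in Theorem \ref{thmEigen}. For $m=0$, one recovers Guidoni's sign and (\ref{eqOld}). The sign and the formula extend to a larger class of types, which includes simple real branch points.\\

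A second sign removes the condition on the ovals. If $f$ has no fold, every oval of $X'$ is a topological covering of an oval of $X$, and we put
\begin{equation}\label{eqSignPlus}
s^+(f)=(-1)^{\#\{\text{ovals of }X'\text{ on which }f\text{ has even degree}\}}.
\end{equation}
A type without folds is a partition $\nu$ of $d$: a real point of index $v$ gives an odd part $v$, and a conjugate pair of index $v$ gives an even part $2v$. For every $\sigma$ and every position of the branch points, we obtain
\begin{equation}\label{eqPlus}
\sum_{[f]}\frac{s^+(f)}{\#\Aut(f)}=\sum_{|\mu|=d}\left(\frac{\dim\mu}{d!}\right)^{1-g}\prod_{i=1}^n f_{\lambda_i}(\mu)\prod_{j=1}^m\omega^+_{\nu_j}(\mu).
\end{equation}
The number $\omega^+_\nu(\mu)$ vanishes unless $\mu$ and $\nu$ have equally many odd parts. In that case, up to a product of hook lengths, it is the coefficient of $p_\nu$ in the Macdonald polynomial $P_\mu(-t,t)$, evaluated at $t=1$. For rational functions the sign is constant, so the actual number of covers is invariant (Corollary \ref{corConnected}).\\

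Formula (\ref{eqPlus}) is optimal in two ways (Theorem \ref{thmOptimal}). For $m=0$, it is exactly the minimum over $\sigma$ of the weighted number of Real covers, so no signed count independent of $\sigma$ gives a better bound. Furthermore, the types without folds form a class of the largest size for which a formula of this shape can hold. One would like such a formula for \textit{all} Real covers. We show that none exists for any $d\geq3$, whatever the signs. We also show that the condition on the ovals cannot be dropped from (\ref{eqMinus}). Our results do not contain those of \cite{IZ,ER}, which allow arbitrary folds.

Both formulas are cases of Theorem \ref{thmG}, on principal bundles for a finite group $G$ with a morphism $\varepsilon:G\to\{\pm1\}$. It contains \cite[Theorem 2]{Gui}, without the hypothesis that the characters are real-valued. When there is no oval, that extension is close to the partition functions of Gagnon-Ririe and Young \cite{GY}.\\

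The method is to twist the operators of \cite{AN} by signs, so that they act on multiplicity spaces of dimension one. The two representations of $\Sd$ that we use are known. One is the involution model of \cite{IRS}. The other is the chain space of the matching complex \cite{Bouc,DW,JW}. When the source has no real point, the $\omega^+_\nu$ are coefficients of zonal polynomials, and counts of this kind are classical \cite{GJ}. Our computation of $\omega^+_\nu$ follows the pattern of \cite[VII.2]{Mac}. Macdonald polynomials were degenerated at other roots of unity in \cite{Ugl}.

Section \ref{secPrelim} collects the facts that we quote. Section \ref{secRep} studies the operators attached to real branch points and computes their eigenvalues. The signs are defined and the formulas proved in Section \ref{secConstr}. Section \ref{secOpt} deals with optimality.

\section{Preliminaries}\label{secPrelim}

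\subsection{Central elements of a group algebra}

Let $G$ be a finite group and $\varepsilon:G\to\{\pm1\}$ a morphism, possibly trivial. For $\rho\in Irr(G)$, let $\rho^*$ be the dual and $\rho^T=\rho\otimes\varepsilon$. For a conjugacy class $c$, put
\[
f_c(\rho)=\frac{\#c}{\dim\rho}\chi_\rho(c),\qquad SFS(\rho)=\frac1{\#G}\sum_{\gamma\in G}\varepsilon(\gamma)\chi_\rho(\gamma^2).
\]
The number $SFS(\rho)$ is the multiplicity of $\varepsilon$ in $S^2\rho$ minus its multiplicity in $\Lambda^2\rho$. Hence it is $\pm1$ on
\[
I=I(G,\varepsilon)=\{\rho\in Irr(G)\mid\rho^T\simeq\rho^*\}
\]
and $0$ elsewhere. For $(\Sd,1)$, it is always $1$. For $(\Sd,\sgn)$, the set $I$ consists of the symmetric partitions, and $SFS(\mu)=(-1)^{(d-r(\mu))/2}$ on $I$ \cite[\S3.2]{Gui}.

A central element $z\in\mathbb{C}G$ acts on $\rho$ by a scalar $z(\rho)$. The coefficient of the identity in $z$ is $\frac1{\#G}\sum_\rho(\dim\rho)^2z(\rho)$. A class sum $c$ has $c(\rho)=f_c(\rho)$. The elements $\mathfrak K=\sum_{\alpha,\beta}[\alpha,\beta]$ and $\mathfrak L=\sum_\gamma\varepsilon(\gamma)\gamma^2$, and the element $z_\Phi=\sum_x\Phi(x)x$ attached to a class function $\Phi=\sum_\rho\phi(\rho)\chi_{\rho^*}$, satisfy
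\begin{equation}\label{eqScalars}
\mathfrak K(\rho)=\Big(\frac{\#G}{\dim\rho}\Big)^2,\quad
\mathfrak L(\rho)=SFS(\rho)\frac{\#G}{\dim\rho},\quad
z_\Phi(\rho)=\phi(\rho)\frac{\#G}{\dim\rho}.
\end{equation}

\subsection{Symmetric functions}

We use the notation of \cite{Mac}, including Frobenius coordinates $(\alpha|\beta)$ and the dominance order $\leq$. Let $\odd(\mu)$ be the number of odd parts of $\mu$ and $\ct(\mu)$ the sum of the contents of its boxes. The function $\ct$ is strictly increasing for dominance, and $\ct(\alpha|\beta)=\sum_i\big(\binom{\alpha_i+1}2-\binom{\beta_i+1}2\big)$. The sum of all transpositions acts on $\rho_\mu$ by $\ct(\mu)$.

By Young's rule, $\rho_\mu$ has a non-zero vector fixed by the Young subgroup $\mathfrak S_\lambda$ only if $\lambda\leq\mu$. It has a non-zero vector on which $\mathfrak S_{\lambda^T}$ acts by $\sgn$ only if $\mu\leq\lambda$. We also need Pieri's rule and Littlewood's identities \cite[I.5, Examples 5 and 9]{Mac}:
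\begin{gather}
h_k[h_2]=\sum_{|\xi|=2k,\ \odd(\xi)=0}s_\xi,\qquad
e_k[h_2]=\sum_{\substack{a_1>\cdots>a_p>0\\ a_1+\cdots+a_p=k}}s_{(a_1,\ldots,a_p|a_1-1,\ldots,a_p-1)},\label{eqPleth}\\
\prod_i(1+x_i)\prod_{i<j}(1-x_ix_j)=\sum_{\mu^T=\mu}(-1)^{\frac{|\mu|-r(\mu)}2}s_\mu.\label{eqLittlewood}
\end{gather}

\subsection{Macdonald polynomials}

The polynomials $P_\mu(q,t)$ are obtained from the monomial functions $m_\lambda$, in increasing lexicographic order, by Gram--Schmidt orthogonalization with leading coefficient $1$. The scalar product is
\[
\langle p_\nu,p_{\nu'}\rangle_{q,t}=\delta_{\nu\nu'}\,z_\nu\prod_i\frac{1-q^{\nu_i}}{1-t^{\nu_i}},
\]
see \cite[VI.4]{Mac}. It is positive definite for $q=-t$ and $0<t<1$, so $P_\mu(-t,t)$ is well defined there. If $a(b)$, $l(b)$ and $h(b)=a(b)+l(b)+1$ are the arm, leg and hook lengths of a box $b$, then \cite[VI, (6.19)]{Mac}
\begin{equation}\label{eqNorm}
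\langle P_\mu,P_\mu\rangle_{q,t}=\prod_{b\in\mu}\frac{1-q^{a(b)+1}t^{l(b)}}{1-q^{a(b)}t^{l(b)+1}}.
\end{equation}

\section{Representation theory of pairs of involutions}\label{secRep}

A real branch point is described by a pair of involutions, namely complex conjugation on the fibre just before and just after the point. In this section we attach an operator to such pairs. The identity counts as an involution.

\subsection{Models}

\begin{definition}
A \textit{line system} for $G$ is a real orthogonal representation $L=\bigoplus_{\tau^2=1}L_\tau$, an orthogonal sum of lines with $xL_\tau=L_{x\tau x^{-1}}$, together with a conjugation-invariant sign $\eta(\tau)=\pm1$. We also write $\eta$ for the operator equal to $\eta(\tau)$ on $L_\tau$. The system is a \textit{model} of $(G,\varepsilon)$ if
\begin{enumerate}[label=(M\arabic*)]
\item $\tr(\eta x\,|\,L)=\sum_\rho SFS(\rho)\chi_{\rho^*}(x)$ for all $x\in G$, and
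\item every $\rho\in I$ occurs exactly once in $L\otimes\mathbb C$.
\end{enumerate}
\end{definition}

By orthogonality, the right-hand side of (M1) is $\sum_{\gamma^2=x}\varepsilon(\gamma)$.

\begin{definition}
A \textit{type} is an orbit $\kappa$ of pairs of involutions $(\tau,\tau')$ under simultaneous conjugation. An \textit{orientation} of $\kappa$ is a $G$-equivariant family of isometries $u_{\tau,\tau'}:L_\tau\to L_{\tau'}$, indexed by $(\tau,\tau')\in\kappa$.
\end{definition}

An orientation exists if and only if the stabilizer of $(\tau,\tau')$ acts by the same character on $L_\tau$ and $L_{\tau'}$. We then say that $\kappa$ is \textit{orientable}. It has two opposite orientations, and we fix one.

Let $T_\kappa$ be the equivariant endomorphism of $L$ whose blocks are the $u_{\tau,\tau'}$. Let $L$ be a model and $\rho\in I$, so that $\rho^*\in I$ too. Then $T_\kappa$ acts on the unique copy of $\rho^*$ by a scalar, which we call $\omega_\kappa(\rho)$. From now on, an isometry of a line to itself is identified with $\pm1$.

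\begin{lemma}\label{lemTrace}
Let $L$ be a model and $\kappa_1,\ldots,\kappa_l$ oriented types, with $l\geq0$. For $e\in G$, put
\[
\Phi(e)=\sum\eta(\tau_0)\;e\circ u_{\tau_{l-1},\tau_l}\circ\cdots\circ u_{\tau_0,\tau_1},
\]
summed over the sequences of involutions with $(\tau_{j-1},\tau_j)\in\kappa_j$ and $e\tau_le^{-1}=\tau_0$. Then $\Phi=\sum_\rho\phi(\rho)\chi_{\rho^*}$, where
\[
\phi(\rho)=SFS(\rho)\prod_{j=1}^l\omega_{\kappa_j}(\rho)\quad\text{for }\rho\in I.
\]
If $l=0$, then $\phi$ vanishes outside $I$.
\end{lemma}

\begin{proof}
Expanding in blocks gives $\Phi(e)=\tr(e\,\eta\,T_{\kappa_l}\cdots T_{\kappa_1})$. Thus $\phi(\rho)$ is the trace of $\eta T_{\kappa_l}\cdots T_{\kappa_1}$ on the multiplicity space of $\rho^*$. By (M1), the trace of $\eta$ on this space is $SFS(\rho)$. By (M2), the space is a line when $\rho\in I$.
\end{proof}

\begin{example}\label{exModels}
For trivial $\varepsilon$, an involution model in the sense of \cite{Bad} is a model with $\eta=1$. The hyperoctahedral groups have one \cite{Bad}.

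For another family, let $\#G\equiv2 \pmod 4$, and let $\varepsilon$ be the morphism whose kernel has odd order. The permutation representation on involutions, with $\eta=\varepsilon$, is a model. Indeed, if $x$ has odd order, its square roots are the $x^{1/2}\tau$, with $\tau$ an involution commuting with $x$. If $x$ has even order, it has no square root and commutes with exactly one non-trivial involution. This proves (M1). It follows that a non-trivial $\rho^*$ has multiplicity $-SFS(\rho)$, which gives (M2).
\end{example}

\subsection{Two models for the symmetric group}\label{subsecTwoModels}

For an involution $\tau\in\Sd$, let $\Fix(\tau)$ be its set of fixed points and $\mathrm{Pairs}(\tau)$ its set of $2$-cycles. We define two line systems by
\[
L^+_\tau=\Lambda^{top}\mathbb R^{\Fix(\tau)},\quad\eta^+=1,\qquad\text{and}\qquad L^-_\tau=\Lambda^{top}\mathbb R^{\mathrm{Pairs}(\tau)},\quad\eta^-=\sgn.
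\]
Let $L^\pm_r$ be the sum of the lines for which $\tau$ has $r$ fixed points.

\begin{proposition}\label{propModels}
\begin{enumerate}[label=(\alph*)]
\item $L^+$ is a model of $(\Sd,1)$, and $\rho_\mu$ lies in $L^+_{\odd(\mu)}$.
\item $L^-$ is a model of $(\Sd,\sgn)$, and a symmetric $\rho_\mu$ lies in $L^-_{r(\mu)}$. Every constituent $\rho_\mu$ of $L^-$ has $\ct(\mu)\geq0$.
\end{enumerate}
\end{proposition}

These decompositions are known \cite{IRS,DW}. We recall the argument.

\begin{proof}
Write $d=2k+r$. The Frobenius characteristics of $L_r^+$ and $L_r^-$ are $e_r\cdot h_k[h_2]$ and $h_r\cdot e_k[h_2]$. There is exactly one way to remove a vertical strip from $\mu$ and leave even rows: remove the last box of every odd row. Part (a) follows from (\ref{eqPleth}) and Pieri's rule.

For (b), the series $\sum_{r,k}(-1)^kh_r\,e_k[h_2]=\prod_i(1-x_i)^{-1}\prod_{i\leq j}(1-x_ix_j)$ is the left-hand side of (\ref{eqLittlewood}). This gives (M1). A constituent $\mu=(\alpha|\beta)$ of $L^-$ is obtained from some $\xi=(a_1,\ldots,a_p|a_1-1,\ldots,a_p-1)$ by adding at most one box in each column. Hence $\alpha_i\geq a_i\geq\beta_i$ for $i\leq p$. Also $r(\mu)\leq p+1$, with $\beta_{p+1}=0$ in case of equality. So $\alpha_i\geq\beta_i$ for all $i$, and $\ct(\mu)\geq0$.

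If $\mu$ is symmetric, the $a_i$ must be the non-zero $\alpha_i$, so $\xi$ is unique. This $\xi$ does occur: it is obtained by removing the last box from each of the first $r(\mu)$ columns of $\mu$.
\end{proof}

To a pair $(\tau,\tau')$ we attach a graph on $\{1,\ldots,d\}$, whose edges are the $2$-cycles of $\tau$ in one colour and those of $\tau'$ in another. The type is the isomorphism class of this coloured graph. Its components are of three kinds:
\begin{itemize}
\item paths with an odd number of vertices, with one end fixed by $\tau$ and one by $\tau'$;
\item cycles with an even number of vertices, a double edge included;
\item paths with an even number of vertices, called \textit{folds}, whose ends are both fixed by $\tau$ or both fixed by $\tau'$.
\end{itemize}
A type without folds is determined by the sizes of its components. We identify it with the resulting partition $\nu$ of $d$. Both involutions then have $\odd(\nu)$ fixed points.

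\begin{lemma}\label{lemOrientable}
A type is orientable for $L^+$ if and only if it has no fold. It is orientable for $L^-$ if and only if no component has size divisible by $4$ and no two folds are isomorphic.
\end{lemma}

\begin{proof}
The condition is that every automorphism of the coloured graph induces an even permutation of $\Fix(\tau)\sqcup\Fix(\tau')$ for $L^+$, and of the edges for $L^-$. The automorphism group is generated by automorphisms of one component and by exchanges of two isomorphic components.

Odd paths and cycles contribute an even number of elements to both sets, so their exchanges are even. An odd path has no non-trivial automorphism. The group of a cycle of size $2v$ is generated by reflections through the midpoints of opposite edges, each of which induces $v-1$ transpositions of edges. The reversal of a fold of size $v$ induces one transposition of fixed points and $(v-2)/2$ transpositions of edges. The exchange of two such folds induces $v-1$ transpositions of edges, an odd number.
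\end{proof}

For $L^+$, we orient each type by matching the two ends of every odd path. For $L^-$, suppose that $\tau'\tau$ has odd order. Its square root $\theta$ of odd order conjugates $\tau$ to $\tau'$, and we take $u_{\tau,\tau'}=\theta$. The other types that are orientable for $L^-$ are oriented arbitrarily. We denote the eigenvalues by $\omega^\pm$.

\subsection{The eigenvalues}

For a symmetric $\mu$, identify $\{1,\ldots,d\}$ with the boxes of $\mu$. Let $\tau_\mu$ be the reflection in the diagonal and $C_\mu$ the group of permutations preserving each column.

\begin{theorem}\label{thmEigen}
\begin{enumerate}[label=(\alph*)]
\item If $\odd(\nu)\neq\odd(\mu)$, then $\omega^+_\nu(\mu)=0$. Otherwise,
\begin{equation}\label{eqMacdonald}
\omega^+_\nu(\mu)=\Bigg(\prod_{\substack{b\in\mu\\a(b)\text{ even}}}h(b)\Bigg)\lim_{t\to1^-}\,[p_\nu]\,P_\mu(-t,t).
\end{equation}
\item For $\mu$ symmetric,
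\begin{equation}\label{eqColumn}
\omega^-_\kappa(\mu)=\sum_{\substack{\pi\in C_\mu\\(\pi\tau_\mu\pi^{-1},\tau_\mu)\in\kappa}}\sgn(\pi)\;u_{\pi\tau_\mu\pi^{-1},\tau_\mu}\circ\pi.
\end{equation}
In particular, it vanishes unless both involutions of $\kappa$ have $r(\mu)$ fixed points.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (b). Choose a unit vector $w_0\in L^-_{\tau_\mu}$ and put $w=\sum_{\pi\in C_\mu}\sgn(\pi)\pi w_0$. By Young's rule, $w$ only has components in the $\rho_\lambda$ with $\lambda\leq\mu$. If $\lambda<\mu$, then $\ct(\lambda)<\ct(\mu)=0$, so $\rho_\lambda$ does not occur in $L^-$. Hence $T_\kappa w=\omega^-_\kappa(\mu)w$. An element of $C_\mu$ commuting with $\tau_\mu$ preserves rows and columns, so it is trivial. The component of $w$ in $L^-_{\tau_\mu}$ is therefore $w_0$. Taking this component in the equation gives (\ref{eqColumn}).

The vanishing in (a) follows from Proposition \ref{propModels}, since $T_\nu$ is supported on $L^+_{\odd(\nu)}$. We determine $Z_\mu=\sum_\nu\omega^+_\nu(\mu)p_\nu$ in four steps.

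\textit{Orthogonality.} The stabilizer of a pair of type $\nu$ has order $\zeta_\nu=z_\nu/\prod_{\nu_i\text{ odd}}\nu_i$. Exchanging $\tau$ and $\tau'$ preserves $\nu$ and inverts $u_{\tau,\tau'}$. Hence $T_\nu$ is self-adjoint, and
\[
\sum_\mu\dim\mu\;\omega^+_\nu(\mu)\,\omega^+_{\nu'}(\mu)=\tr(T_\nu T_{\nu'})=\delta_{\nu\nu'}\,d!/\zeta_\nu.
\]
The matrix $(\omega^+_\nu(\mu))$ is square, so the transposed relations hold as well. For the scalar product $(p_\nu,p_{\nu'})=\delta_{\nu\nu'}\zeta_\nu$, they read
\begin{equation}\label{eqOrth}
(Z_\mu,Z_{\mu'})=\delta_{\mu\mu'}\frac{d!}{\dim\mu}=\delta_{\mu\mu'}\prod_{b\in\mu}h(b).
\end{equation}

\textit{Triangularity.} We have $p_\nu=\sum_\lambda R_{\nu\lambda}m_\lambda$, where $R_{\nu\lambda}$ counts the ways to distribute the parts of $\nu$ into labelled groups with sums $\lambda_1,\lambda_2,\ldots$. It vanishes unless $\odd(\lambda)\leq\odd(\nu)$. Inverting this block triangular matrix shows that $m_\lambda$ only involves the $p_\nu$ with $\odd(\nu)\leq\odd(\lambda)$. Let $\bar m_\lambda$ be the sum of its terms with $\odd(\nu)=\odd(\lambda)$. The $\bar m_\lambda$ form a basis, and $p_\nu=\sum_{\odd(\lambda)=\odd(\nu)}R_{\nu\lambda}\bar m_\lambda$. Thus, for $r=\odd(\mu)$,
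\[
Z_\mu=\sum_{\odd(\lambda)=r}A_{\mu\lambda}\,\bar m_\lambda,
\]
where $A_{\mu\lambda}$ is the eigenvalue of $U_\lambda=\sum_{\odd(\nu)=r}R_{\nu\lambda}T_\nu$ on $\rho_\mu$.

Let $E=(E_1,E_2,\ldots)$ be an ordered partition of $\{1,\ldots,d\}$ with $\#E_i=\lambda_i$. Let $\mathcal I_E$ be the set of involutions with $r$ fixed points which preserve every block. Such an involution $\tau$ has one fixed point in each of the $r$ odd blocks, and no other. Let $[\tau]\in L^+_\tau$ be the wedge product of these points in the order of the blocks. The vector $w_E=\sum_{\tau\in\mathcal I_E}[\tau]$ is fixed by the Young subgroup of $E$.

A pair $\tau,\tau'\in\mathcal I_E$ has no fold, since a fold would put two fixed points of one involution in the same block. Moreover $u_{\tau,\tau'}[\tau]=[\tau']$. Conversely, a pair of type $\nu$ with $\odd(\nu)=r$ lies in $\mathcal I_E\times\mathcal I_E$ for exactly $R_{\nu\lambda}$ choices of $E$. Therefore
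\[
U_\lambda=\sum_E\langle w_E,\cdot\rangle\,w_E.
\]
So $A_{\mu\lambda}\geq0$, and by Young's rule $A_{\mu\lambda}=0$ unless $\lambda\leq\mu$. The $Z_\mu$ are linearly independent by (\ref{eqOrth}), hence $A_{\mu\mu}>0$. It follows that $(Z_\mu/A_{\mu\mu})$ is the Gram--Schmidt orthogonalization of $(\bar m_\lambda)$ for $(\,,)$.

\textit{The limit.} Put $y=(1-t)/2$ and define $Dp_\nu=y^{-\odd(\nu)/2}p_\nu$. For $q=-t$, the factor $(1-q^i)/(1-t^i)$ equals $1$ for even $i$, and is asymptotic to $1/(iy)$ for odd $i$ as $t\to1$. Hence the scalar product $\langle D^{-1}\cdot,D^{-1}\cdot\rangle_{-t,t}$ tends to $(\,,)$. The basis $y^{\odd(\lambda)/2}Dm_\lambda$ tends to the basis $\bar m_\lambda$. Gram--Schmidt orthogonalization is continuous in the basis and in the positive definite form, so
\begin{equation}\label{eqLimit}
y^{r/2}\,DP_\mu(-t,t)\longrightarrow Z_\mu/A_{\mu\mu}.
\end{equation}
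For $\odd(\nu)=r$, this says that $[p_\nu]P_\mu(-t,t)$ tends to $\omega^+_\nu(\mu)/A_{\mu\mu}$.

\textit{The constant.} For $q=-t$, a box contributes to (\ref{eqNorm}) a factor asymptotic to $1/(h(b)y)$ if its arm is even, and to $h(b)y$ if it is odd. There are $r$ more even arms than odd arms. Taking norms in (\ref{eqLimit}) and using (\ref{eqOrth}), we get
\[
A_{\mu\mu}^{-2}\prod_bh(b)=\prod_{a(b)\text{ odd}}h(b)\Big/\prod_{a(b)\text{ even}}h(b).
\]
Since $A_{\mu\mu}>0$, it equals $\prod_{a(b)\text{ even}}h(b)$. This proves (\ref{eqMacdonald}).
\end{proof}

\section{Signed counts with real branch points}\label{secConstr}

\subsection{Monodromy along the ovals}

Let $(X,\sigma)$ be a connected Real Riemann surface of genus $g$, with $o\geq0$ ovals. Let $B$ consist of $n$ conjugate pairs $b_i^\pm$ and $m$ real points $x_j$. On each oval we choose an orientation and a base point outside $B$. Put
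\[
Y=\big(X\setminus(X^\sigma\cup B)\big)/\sigma.
\]
This is a connected surface with $n+o$ ends. Each end has a \textit{distinguished loop}: the image of a small positive circle around $b_i^+$, or of an oval pushed off to its right. We orient $Y$ near each end so that the end lies to the left of this loop.

Choose a closed curve $\Gamma\subset Y$, possibly disconnected or empty, and an orientation of $Y\setminus\Gamma$ which flips across $\Gamma$ and agrees with the given ones near the ends. The class $a=[\Gamma]\in H_1(Y;\mathbb Z/2\mathbb Z)$ is Poincar\'e dual to the first Stiefel--Whitney class relative to the ends, so it does not depend on $\Gamma$. In the terminology of \cite{Gui}, it is an admissible class, or the puncture class if $Y$ is orientable.

A \textit{Real $G$-bundle} is a principal $G$-bundle $P\to X\setminus B$ with an involution $\sigma_P$ which lifts $\sigma$ and commutes with $G$. It induces a bundle $Q=P/\sigma_P$ on $Y$. By Riemann's existence theorem, Real $\Sd$-bundles are equivalent to Real covers $f:(X',\sigma')\to(X,\sigma)$ of degree $d$, unramified outside $B$, with $X'$ possibly disconnected.

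Let $S$ be an oval with $l$ marked points. Choose a point of $P$ over its base point and transport it once along $S$, passing to the right of the marked points. It comes back multiplied by some $e\in G$, which is the monodromy of $Q$ along the distinguished loop. On the successive arcs, $\sigma_P$ multiplies the transported point by involutions $\tau_0,\ldots,\tau_l$, and
\begin{equation}\label{eqClose}
e\tau_le^{-1}=\tau_0.
\end{equation}
The \textit{type} of $P$ at the $j$-th marked point of $S$ is the orbit of $(\tau_{j-1},\tau_j)$.

\begin{lemma}\label{lemMonodromy}
Let $Q$ be a principal $G$-bundle on $Y$, trivialized near the base point of each oval. Real $G$-bundles $P$ with an identification $P/\sigma_P\simeq Q$ over $Y$ correspond bijectively to the choices, for every oval, of involutions $\tau_0,\ldots,\tau_l$ satisfying (\ref{eqClose}).
\end{lemma}

\begin{proof}
Away from the ovals $\sigma$ acts freely, so $P$ is the pull-back of $Q$. On an invariant neighbourhood $U$ of an arc without marked points, an extension has the form $U\times G$ with $\sigma_P(x,y)=(\sigma x,\tau y)$ and $\tau^2=1$. The trivialization is fixed by that of $Q$ on the right of the arc. Each involution $\tau$ thus gives exactly one extension. Relation (\ref{eqClose}) says that $\tau_0$ and $\tau_l$ give the same extension at the base point.
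\end{proof}

For $G=\Sd$, the components of the graph of $(\tau_{j-1},\tau_j)$ correspond to the $\sigma'$-orbits of points over the marked point. A conjugate pair of index $v$ has $2v$ sheets, none of them real, and gives a cycle. A real point of index $v$ has local form $\pm z^v$. For odd $v$ it has one real sheet on each side, and gives an odd path. For even $v$ it has two real sheets on one side, and gives a fold. The types are therefore those of the introduction. The product $\tau_j\tau_{j-1}$ is the local monodromy of the cover.

By Lemma \ref{lemOrientable}, a type is orientable for $L^-$ exactly when non-real points have odd index, no index is divisible by $4$, and no two maxima and no two minima have the same index. This includes every type whose indices are all odd, and every simple branch point.

\subsection{The signs and the closed formulas}

Fix a line system $L$. It plays no role if $X^\sigma=\emptyset$.

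\begin{definition}\label{defSign}
Let $P$ be a Real $G$-bundle whose types are orientable. Its \textit{sign} is
\[
s(P)=\varepsilon\big(\mon_Q(a)\big)\prod_{\text{ovals }S}s_S(P),\qquad
s_S(P)=\eta(\tau_0)\;e\circ u_{\tau_{l-1},\tau_l}\circ\cdots\circ u_{\tau_0,\tau_1},
\]
where $\mon_Q$ is the monodromy of $Q$. For conjugacy classes $\bm c=(c_1,\ldots,c_n)$ and orientable types $\bm\kappa=(\kappa_1,\ldots,\kappa_m)$, we put
\[
\RH(\bm c;\bm\kappa)=\sum_{[P]}\frac{s(P)}{\#\Aut(P)}.
\]
The sum is over the Real $G$-bundles with monodromy in $c_i$ around $b_i^+$ and type $\kappa_j$ at $x_j$.
\end{definition}

The sign $s_S(P)$ does not depend on the point chosen in the fibre, because the orientations of the types are equivariant.

\begin{theorem}\label{thmG}
Let $G$ be any finite group and $\varepsilon:G\to\{\pm1\}$ any morphism. If $X^\sigma\neq\emptyset$, let $L$ be a model of $(G,\varepsilon)$. Suppose that the union of the ovals meeting $B$ does not disconnect $X$, or that $I=Irr(G)$. Then
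\begin{equation}\label{eqG}
\RH(\bm c;\bm\kappa)=\sum_{\rho^T\simeq\rho^*}\left(SFS(\rho)\frac{\dim\rho}{\#G}\right)^{1-g}\prod_{i=1}^nf_{c_i}(\rho)\prod_{j=1}^m\omega_{\kappa_j}(\rho).
\end{equation}
\end{theorem}

\begin{proof}
For an oval $S$, let $\Phi_S$ and $\phi_S$ be the functions of Lemma \ref{lemTrace} for the types met along $S$, and let $e_S$ be the monodromy along its distinguished loop. By Lemma \ref{lemMonodromy},
\[
\RH(\bm c;\bm\kappa)=\sum_{[Q]}\frac{\varepsilon(\mon_Q(a))}{\#\Aut(Q)}\prod_S\Phi_S(e_S),
\]
where $Q$ has monodromy in $c_i$ at the end given by $b_i^\pm$. This is $1/\#G$ times the corresponding sum over morphisms $\pi_1(Y)\to G$.

Write $Y$ as a sphere with $h$ handles, $h'$ cross-caps and $n+o$ ends. Then $2-2h-h'-o=\chi(X/\sigma)=1-g$. Orient the complement of the cores of the cross-caps. The group $\pi_1(Y)$ is defined by the relation
\[
\prod_{i=1}^h[\alpha_i,\beta_i]\prod_{i=1}^{h'}\gamma_i^2\prod_{j=1}^{n+o}\delta_j=1,
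\]
where the $\gamma_i$ are the cores and $\delta_j$ goes around the $j$-th end, leaving it on the left. Let $J$ be the set of ends at which $\delta_j$ runs against the distinguished loop. We may take for $\Gamma$ the cores together with one loop around each end in $J$. Thus $a=\sum_i\gamma_i+\sum_{j\in J}\delta_j$.

To an end outside $J$ we attach the central element $z_j=c_i$ or $z_j=z_{\Phi_S}$. To an end in $J$ we attach the image of this element under the linear map $x\mapsto\varepsilon(x)x^{-1}$. This image acts on $\rho$ as the original element acts on $(\rho^T)^*$. The count is the coefficient of the identity in
\[
\frac1{\#G}\,\mathfrak K^h\,\mathfrak L^{h'}z_1\cdots z_{n+o}.
\]
By (\ref{eqScalars}), it equals
\[
\sum_{\rho\in Irr(G)}\Big(\frac{\dim\rho}{\#G}\Big)^{1-g}SFS(\rho)^{h'}\prod_if_{c_i}(\rho_i)\prod_S\phi_S(\rho_S),
\]
with $0^0=1$, where each $\rho_i$ and $\rho_S$ is $\rho$ or $(\rho^T)^*$.

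We claim that the terms with $\rho\notin I$ vanish. There are none if $I=Irr(G)$, and the claim is clear if $h'>0$. If $h'=0$, then $Y$ is orientable and $X\setminus X^\sigma$ is disconnected. By hypothesis some oval $S$ then has no marked point. Since $\rho_S\notin I$, Lemma \ref{lemTrace} gives $\phi_S(\rho_S)=0$.

For $\rho\in I$, we have $\rho_i=\rho_S=\rho$, and Lemma \ref{lemTrace} gives $\prod_S\phi_S(\rho)=SFS(\rho)^o\prod_j\omega_{\kappa_j}(\rho)$. Finally $SFS(\rho)=\pm1$ and $h'+o\equiv1-g\pmod2$.
\end{proof}

For $X^\sigma=\emptyset$, non-trivial $\varepsilon$ and real-valued characters, this is \cite[Theorem 2]{Gui}. We now take $G=\Sd$, and write $s^\pm$ and $\RH^\pm$ for the signs and counts defined by $L^\pm$.

\begin{theorem}\label{thmSym}
Let $(X,\sigma)$ be a connected Real Riemann surface of genus $g$. Consider its Real covers of degree $d$, unramified outside $B$, with profile $\lambda_i$ over $b_i^\pm$ and a given type at each $x_j$.
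\begin{enumerate}[label=(\alph*)]
\item For types $\nu_j$ without folds, the sign $s^+$ is given by (\ref{eqSignPlus}), and formula (\ref{eqPlus}) holds.
\item For types $\kappa_j$ orientable for $L^-$, formula (\ref{eqMinus}) holds whenever the ovals meeting $B$ do not disconnect $X$. If all indices over the $x_j$ are odd, the sign $s^-$ is given by (\ref{eqSignMinus}).
\end{enumerate}
In particular, under these hypotheses the counts depend neither on $\sigma$, nor on the distribution of the $x_j$ among the ovals, nor on their order.
\end{theorem}

\begin{proof}
Both formulas follow from Theorem \ref{thmG} and Proposition \ref{propModels}, since $I(\Sd,1)=Irr(\Sd)$. It remains to identify the signs.

For $L^+$, the map $u_{\tau,\tau'}$ follows the real locus of $X'$ through each real point. So $s_S^+$ is the sign of the permutation of the real sheets obtained by going once around $S$. The cycles of this permutation are the ovals over $S$, and their lengths are the degrees. This gives (\ref{eqSignPlus}).

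For $L^-$, consider a point of odd index $v$. Locally, the preimage of $S$ consists of $v$ lines through the origin. Passing straight through along these lines shifts the $v$ sheets by half of the local monodromy in $\mathbb Z/v\mathbb Z$, which is the permutation $\theta$ of Subsection \ref{subsecTwoModels}. Hence $s^-_S$ is $(-1)^k$ times the sign of the permutation of the $k$ pairs of conjugate sheets obtained by following the immersed circles. This is $-1$ to the number of cycles of that permutation, and these cycles are the orbits over $S$ counted by $N(f)$.
\end{proof}

On an oval without marked points, $s^-_S$ is the sign of \cite[\S6.1]{Gui}. So (b) reduces to Guidoni's count for $m=0$.

\subsection{Connected covers}

\begin{corollary}\label{corConnected}
\begin{enumerate}[label=(\alph*)]
\item The contribution to (\ref{eqPlus}) of the covers with connected source depends only on $g$, $d$, the $\lambda_i$ and the $\nu_j$.
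\item Fix profiles $\lambda_i$ and types $\nu_j$ without folds, with $m\geq1$ and $\odd(\nu_j)=r\geq1$ for all $j$. Count the real rational functions with these data up to real changes of variable, with weight $1/\#\Aut$ and without signs. The result does not depend on the position or the order of the branch points.
\end{enumerate}
\end{corollary}

\begin{proof}
The sign $s^+$ is multiplicative under disjoint unions. The generating series of the covers with $X'/\sigma'$ connected is thus the logarithm of the generating series of the numbers (\ref{eqPlus}), and has the same invariance.

Among these covers, those with $X'$ disconnected have two conjugate components and sign $+1$. Choosing one component gives a connected complex cover of degree $d/2$. Its profile at $x_j$ is $\nu_j/2$, and its profiles at $b_i^+$ and $b_i^-$ have union $\lambda_i$. These covers contribute half of a sum of complex Hurwitz numbers, which is invariant. Subtracting it proves (a).

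In (b), the data determine the genus of a connected source. If it is not $0$, there is nothing to count. If it is $0$, the source is a sphere with one oval, of degree $r$. All the signs are then $(-1)^{r-1}$, and (a) applies.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\kappa$ be the type with one real point of index $3$, no other ramification, and $r$ real sheets. Split the sum of all transpositions, acting on $L^\pm_\tau$, into three parts. Those inside $\Fix(\tau)$ give $\mp\binom r2$. Those inside the support of $\tau$ act on $\rho_\mu$ by $\ct(\xi)$, where $\xi\subset\mu$ is what remains after removing the strip in the proof of Proposition \ref{propModels}. The others give $T_\kappa$. Therefore
\[
\omega^+_\kappa(\mu)=\binom r2+\sum_{\mu_i\text{ odd}}(\mu_i-i),\qquad
\omega^-_\kappa(\mu)=-\frac{d-r}2-\binom r2,
\]
for $\odd(\mu)=r$ and $r(\mu)=r$ respectively.

Take $X=\mathbb P^1$, $d=4$ and three such points with $r=2$. Only $\mu=(3,1)$ and $(2,1,1)$ contribute, and (\ref{eqPlus}) gives $\frac3{24}\big(2^3+(-2)^3\big)=0$. There are two covers. One is the union of the cyclic triple cover and the identity, with sign $+1$. The other is a rational function whose oval has degree $2$, with sign $-1$.
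\end{example}

\begin{example}
For $g=0$, $d=2$ and two conjugate pairs of simple branch points, (\ref{eqOld}) gives $0$ and (\ref{eqPlus}) gives $1$. For both Real structures on the sphere there are two Real covers, each of weight $1/2$ \cite[\S4.5, \S6.2]{Gui}.
\end{example}

\section{Optimality}\label{secOpt}

\subsection{Arbitrary signs}

Let $X=\mathbb P^1$ with complex conjugation, and let $\mathcal T$ be a set of types of degree $d$, stable under exchanging $\tau$ and $\tau'$. Give an arbitrary non-zero weight to each isomorphism class of Real covers with types in $\mathcal T$. We say that these weights have a \textit{character formula} if there are numbers $C(\mu)$ and $b_\kappa(\mu)$ such that every weighted count equals
\begin{equation}\label{eqShape}
\sum_{|\mu|=d}C(\mu)\prod_{i=1}^nf_{\lambda_i}(\mu)\prod_{j=1}^mb_{\kappa_j}(\mu).
\end{equation}

\begin{theorem}\label{thmOptimal}
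\begin{enumerate}[label=(\alph*)]
\item For $m=0$, the number $\RH^+(\bm\lambda)$ is the minimum of $\sum_{[f]}1/\#\Aut(f)$ over all connected Real targets of genus $g$.
\item If a character formula exists, then $\#\mathcal T$ is at most the number of partitions of $d$. The types without folds attain this bound.
\item For $d\geq3$, there is no character formula when $\mathcal T$ is the set of all types. This remains true if one only prescribes the profiles at the real points.
\item For $d=3$ and the types with odd indices, there is no character formula supported on symmetric partitions.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For every $\sigma$, the unsigned count is at least the signed one, which is $\RH^+(\bm\lambda)$. Every genus has a Real structure without ovals, and for it all the signs $s^+$ are $+1$.

(b) Take $n=0$ and $m=2$. Then $Y$ is a disc, so $e=1$ and $\tau_2=\tau_0$. By Lemma \ref{lemMonodromy}, there is exactly one cover of a given type at $x_1$. Its type at $x_2$ is obtained by exchanging the involutions. The matrix of counts indexed by $\mathcal T\times\mathcal T$ thus has exactly one non-zero entry in each row and column, so its rank is $\#\mathcal T$. By (\ref{eqShape}), its rank is at most the number of partitions. The bound is attained by Theorem \ref{thmSym}(a).

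(c) Summing over the types with given profiles preserves the shape (\ref{eqShape}), so it suffices to treat profiles. Let $\pi=(2,1^{d-2})$. By the Riemann--Hurwitz formula, no cover is branched only over a real point with profile $\pi$ and a conjugate pair with profile $\lambda$. Hence $\sum_\mu C(\mu)b_\pi(\mu)f_\lambda(\mu)=0$ for every $\lambda$. The character table is invertible, so $C(\mu)b_\pi(\mu)=0$ for all $\mu$. Every count with a simple real branch point must then vanish.

Now prescribe the profiles $(d)$, $(d-1,1)$ and $\pi$ over $\infty$, $0$ and $1$. The only complex cover is $cz^{d-1}(z-1)$, where the real constant $c$ is fixed by the third critical value. It has no non-trivial automorphism, so its Real structure is unique. The count has a single term and is not zero.

(d) The only Real cover with profile $(3)$ over $\infty$ and $(2,1)$ over $\pm2i$ is $z^3+3z$. The only symmetric partition of $3$ is $\mu=(2,1)$, and $f_{(2,1)}(\mu)=0$.
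\end{proof}

By (a), every signed count that is independent of $\sigma$, including (\ref{eqOld}), is at most $\RH^+(\bm\lambda)$ in absolute value.

\subsection{Signs given by line systems}

Theorem \ref{thmOptimal}(c) uses a target which is disconnected by its oval. One could still hope that another line system extends (\ref{eqMinus}) to all types on the other targets. Comparing the two Real spheres with one conjugate pair of branch points shows that (M1) is necessary for independence of $\sigma$. The next statement therefore settles this question for the signs of Definition \ref{defSign}. We do not treat more general signs on those targets.

\begin{proposition}
The pair $(\Sd,\sgn)$ has a line system which satisfies (M1) and for which every type is orientable if and only if $d\in\{1,2,3,6\}$. In these degrees it can be chosen to be a model, so that (\ref{eqG}) counts all Real covers when the marked ovals do not disconnect $X$.
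\end{proposition}

\begin{proof}
If all the pairs $(1,\tau)$ are orientable, the centralizer of $\tau$ acts on $L_\tau$ by the character of the line $L_1$. After tensoring with this character, $L$ is the permutation representation on involutions. Conversely, every type is orientable for that representation. Its characteristic is $\sum_kh_{d-2k}\,h_k[h_2]$. By Pieri's rule, the multiplicity of $\rho_\mu$ is the number of sequences of even integers with $\mu_{i+1}\leq\xi_i\leq\mu_i$.

This multiplicity is $1$ for $\mu=(2^k,1)$, where $d=2k+1$, and for $\mu=(3,2^{k-2},1)$, where $d=2k\geq4$. By (M1), a constituent of multiplicity one is symmetric, a property unaffected by tensoring with $\sgn$. This forces $d\leq3$ or $d=6$.

For $d\leq3$, the permutation representation is $L^-$. For $d=6$, the terms $k=0,1,2,3$ are
\[
s_6,\quad s_6+s_{51}+s_{42},\quad s_6+s_{51}+2s_{42}+s_{321}+s_{222},\quad s_6+s_{42}+s_{222}.
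\]
Their alternating sum is $s_{321}$. The partition $(3,2,1)$ is the only symmetric one, it has $SFS=1$, and it occurs once. Hence $\eta=\sgn$ gives a model.
\end{proof}

\begin{example}
Some condition on $(G,\varepsilon)$ is needed in Theorem \ref{thmG} when there are ovals, even for real-valued characters. Let $G$ be the quaternion group of order $16$, let $\varepsilon$ have cyclic kernel of order $8$, and let $c=\{z\}$ with $z$ the non-trivial involution. The element $z$ has two even and eight odd square roots. On the sphere without real points, with one conjugate pair of monodromy $c$, the signed count is therefore $-6/16$. On the sphere with an oval there are only two Real bundles, each of weight $1/16$. No choice of signs on them gives $-6/16$.
\end{example}

\end{document}
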